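\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{The generalized theorem of White without $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a lattice simplex of dimension $2d-1$ with basic facets.
Batyrev and Hofscheier showed that $\Delta$ is a Cayley polytope of $d$
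segments exactly when none of $\Delta,2\Delta,\ldots,(d-1)\Delta$ has an
interior lattice point. Their proof depends on Dirichlet's theorem that
$L(1,\chi)\neq0$. We give a short self-contained proof which uses neither
Dirichlet characters nor $L$-functions. Its ingredients are the integral test
for monotone functions and an identity which writes a divisor sum as a sum of
squares. The classification of $2d$-dimensional isolated cyclic quotient
singularities with minimal log-discrepancy at least $d$ follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\R^d$ carries the lattice $\Z^d$ with its standard basis
$e_1,\ldots,e_d$. A \emph{lattice polytope} is the convex hull of finitely many
lattice points. Two lattice polytopes are \emph{isomorphic} if one is carried
to the other by an affine bijection of their affine hulls which identifies the
lattice points of these hulls. A lattice simplex is \emph{empty} if it has no
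lattice points besides its vertices. In dimension three the empty simplices were
determined by White \cite{White}.

\begin{theorem}[White]\label{thm:white}
A lattice tetrahedron is empty if and only if it is isomorphic to the convex
hull of two empty lattice segments, one in $\R^2\times\{0\}$ and one in
$\R^2\times\{1\}$.
\end{theorem}

Batyrev and Hofscheier \cite{BH} extended this to all odd dimensions. The
purpose of this paper is to give a simpler proof of their theorem. Two notions
are needed to state it.

\begin{definition}[Cayley polytope]
The \emph{Cayley polytope} of lattice polytopes
$\Delta_1,\ldots,\Delta_r\subset\R^d$ is
\[
 \Delta_1*\cdots*\Delta_r:=\conv(e_1\times\Delta_1,\ldots,e_r\times\Delta_r)
 \subset\R^r\times\R^d .
\]
\end{definition}

\begin{definition}
A lattice simplex is \emph{basic} if the edge vectors at one of its vertices
can be completed to a basis of the lattice.
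\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{BH}}]\label{thm:main}
Let $\Delta\subset\R^{2d-1}$ be a lattice simplex of dimension $2d-1$ all of
whose facets are basic. The following are equivalent:
\begin{enumerate}
 \item $\Int(k\Delta)\cap\Z^{2d-1}=\varnothing$ for $k=1,\ldots,d-1$;
 \item $\Delta\cong\Delta_1*\cdots*\Delta_d$ for some lattice segments
 $\Delta_1,\ldots,\Delta_d\subset\R^d$.
\end{enumerate}
\end{theorem}

Empty triangles are basic, so the case $d=2$ contains the hard direction of
Theorem~\ref{thm:white}. That case has several elementary proofs, see
\cite{Sebo,Reznick,KR}.

The difficulty of Theorem~\ref{thm:main} lies in a statement about the
\emph{first periodic Bernoulli function}. With $\{x\}=x-\lfloor x\rfloor$, this
is the odd function given by $B_1(x)=\{x\}-\frac12$ for $x\notin\Z$ and
$B_1(x)=0$ for $x\in\Z$.

\begin{proposition}\label{prop:bernoulli}
Let $n\ge1$ and $a_1,\ldots,a_m$ be integers such that
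\begin{equation}\label{eq:hyp}
 \sum_{i=1}^m B_1\Bigl(\frac{ta_i}{n}\Bigr)=0\qquad\text{for all }t\in\Z .
\end{equation}
Then every residue class modulo $n$ occurs among the $a_i$ as often as its
negative.
\end{proposition}

For $a_i$ prime to $n$ this goes back to Morrison and Stevens \cite{MS}. Their
argument for $m=4$ is carried out for all $m$ in \cite[Section~3]{BH}. The same
statement was conjectured by Seb\H{o} \cite[Conjecture~4.1]{Sebo}. Reid's
Terminal Lemma \cite[Theorem~5.4]{Reid} removes the coprimality assumption, and
Celaya \cite{Celaya} extends it to finite abelian groups.

All these proofs take the same route. They decompose the problem by Dirichlet
characters $\chi$, pass to primitive characters, and use that the generalized
Bernoulli number $B_{1,\chi}$ is nonzero for odd $\chi$. This last fact needs
two further results. One is the formula relating $B_{1,\chi}$ to
$L(1,\bar\chi)$ through a Gauss sum. The other is Dirichlet's theorem
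$L(1,\bar\chi)\ne0$, which is quoted. Its standard proofs use Euler products,
together with either complex analysis or a separate argument for real
characters.

We replace this whole chain, including the quoted results, by one direct
estimate. For $f(k)=\sum_i\sin(2\pi ka_i/n)$ we show that \eqref{eq:hyp}
implies
\[
 \sum_{r\ge1}\frac{f(r)^2}{r}<\infty .
\]
Since $f$ is periodic it must vanish, and the proposition follows at once. The
proof of the estimate takes about a page. It uses only greatest common divisors
and real calculus, and the factorization of $n$ plays no role in it.

\begin{remark}\label{rem:credit}
Two ideas are adapted from known proofs of Dirichlet's theorem. When $f$ is a
real character, Lemma~\ref{lem:squares} below is an instance of Ramanujan's
identity for products of divisor sums \cite{Ramanujan}. Ingham \cite{Ingham}
combined the positivity in that identity with Landau's theorem on Dirichlet
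series to prove the nonvanishing of $L$-functions; see also \cite{Bateman}.
Playing a bounded Lambert series against the positivity of its coefficients is
the method of Gelfond \cite{GL} and Monsky \cite{Monsky} for real characters.
What we add is a form of the identity for an arbitrary real function, and a way
to apply it directly to \eqref{eq:hyp} by means of a series in two variables.
The passage between simplices and the numbers $a_i$ is that of \cite{BH}, in
shortened form.
\end{remark}

As in \cite{BH}, there is a consequence for singularities. Let $n\ge2$, and let
the group $\mu_n$ of $n$-th roots of unity act diagonally on $\C^m$ with weights
$a_1,\ldots,a_m$ prime to $n$. The quotient is the \emph{isolated cyclic
quotient singularity} of type $(a_1/n,\ldots,a_m/n)$. Its \emph{minimal
log-discrepancy} is the least of the numbers $\sum_i\{ta_i/n\}$ for
$t=1,\ldots,n-1$.

\begin{theorem}[{\cite[Theorem 1.12]{BH}}]\label{thm:sing}
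For an isolated cyclic quotient singularity of type
$(a_1/n,\ldots,a_{2d}/n)$ the following are equivalent:
\begin{enumerate}
 \item its minimal log-discrepancy is at least $d$;
 \item the weights can be ordered so that $a_{2j-1}+a_{2j}\equiv0\pmod n$ for
 $j=1,\ldots,d$.
\end{enumerate}
\end{theorem}

\section{Lattice simplices}\label{sec:simplices}

This section fixes coordinates for a simplex with basic facets. We start with
the normal form from \cite{BH} at which the proof will arrive.

\begin{example}\label{ex:normal}
Let $n\ge1$, and let $b_1,\ldots,b_{d-1}$ be integers prime to $n$. We write
$\Delta(b_1,\ldots,b_{d-1},n)$ for the Cayley polytope of the $d$ segments in
$\R^d$ which join the origin to $e_1,\ldots,e_{d-1}$ and to
$(b_1,\ldots,b_{d-1},n)$.
\end{example}

Let $\Delta=\conv(v_1,\ldots,v_{2d})\subset\R^{2d-1}$ be a lattice simplex of
dimension $2d-1$, and put $w_i:=(v_i,1)\in\Z^{2d}$. These vectors are linearly
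independent. In terms of them the definitions read as follows.
\begin{itemize}
 \item For $k>0$, a point $p$ lies in $\Int(k\Delta)$ if and only if
 $(p,k)=\sum_i\lambda_iw_i$ with all $\lambda_i>0$. In that case
 $k=\sum_i\lambda_i$.
 \item The facet opposite to $v_j$ is basic if and only if the $w_i$ with
 $i\neq j$ can be completed to a basis of $\Z^{2d}$.
 \item For segments $\Delta_j\subset\R^d$ we have
 $\Delta\cong\Delta_1*\cdots*\Delta_d$ if and only if, in some basis of
 $\Z^{2d}$, the coordinate vectors of the $w_i$ are the vertices of
 $\Delta_1*\cdots*\Delta_d$.
\end{itemize}
For the last item, note that the hyperplanes $x_{2d}=1$ and $x_1+\cdots+x_d=1$
each contain a basis of $\Z^{2d}$. An isomorphism between them therefore extends
to a linear automorphism of $\Z^{2d}$.

\begin{proposition}\label{prop:weights}
Suppose that all facets of $\Delta$ are basic. Then $\Z^{2d}$ has a basis
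$w_1,\ldots,w_{2d-1},z$ with
\begin{equation}\label{eq:z}
 nz=a_1w_1+\cdots+a_{2d}w_{2d},
\end{equation}
where $n$ is a positive integer, the $a_i$ are integers prime to $n$, and
$a_{2d}=1$.
\end{proposition}

\begin{proof}
Complete $w_1,\ldots,w_{2d-1}$ to a basis by a vector $z$. Expanding $w_{2d}$
in this basis gives \eqref{eq:z} with $a_{2d}=1$ and $n\neq0$. Changing the sign
of $z$ if necessary, we get $n\ge1$. Let $j<2d$ and $q=\gcd(a_j,n)$. By
\eqref{eq:z}, $\sum_{i\ne j}(a_i/q)w_i$ is a lattice vector. The $w_i$ with
$i\ne j$ belong to a lattice basis, so its coefficients are integers. In
particular $q$ divides $a_{2d}=1$.
\end{proof}

\section{Bernoulli functions}\label{sec:bernoulli}

Here we prove Proposition~\ref{prop:bernoulli}. In this section the letters
$g,h,k,l,r,u,v,M,N$ denote positive integers. Put
\[
 f(k):=\sum_{i=1}^m\sin\frac{2\pi ka_i}{n}.
\]
This function is real, has period $n$, and satisfies $|f|\le m$.

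\begin{theorem}\label{thm:finite}
If \eqref{eq:hyp} holds, then $\sum_{r}f(r)^2/r<\infty$.
\end{theorem}

We first deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{prop:bernoulli}]
The harmonic series diverges on every residue class modulo $n$, so $f=0$ by
Theorem~\ref{thm:finite}. Write $[a]\in\{0,\ldots,n-1\}$ for the remainder of
$a$ modulo $n$. The polynomial $\sum_i\bigl(X^{[a_i]}-X^{[-a_i]}\bigr)$ has
degree less than $n$, and its value at $\exp(2\pi\sqrt{-1}\,k/n)$ is
$2\sqrt{-1}\,f(k)=0$ for every $k$. Hence it is the zero polynomial, which is
the claim.
\end{proof}

Theorem~\ref{thm:finite} follows from two lemmas. The first holds for any real
function $f$ on the positive integers.

\begin{lemma}\label{lem:squares}
We have
\[
 Q(N):=\sum_{ghuv=N}f(gu)f(gv)
 =\sum_{r^2M=N}\Bigl(\sum_{k\mid M}f(rk)\Bigr)^{2}.
\]
In particular $Q(N)\ge0$ and $Q(r^2)\ge f(r)^2$.
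\end{lemma}

\begin{proof}
The right side is the sum of $f(rk)f(rl)$ over all $(r,M,k,l)$ with $r^2M=N$,
$k\mid M$ and $l\mid M$. The substitution
\[
 g=\gcd(k,l),\qquad h=\frac{M}{\lcm(k,l)},\qquad
 u=\frac{rk}{g},\qquad v=\frac{rl}{g}
\]
maps these quadruples bijectively to the solutions of $ghuv=N$. Its inverse is
$r=\gcd(u,v)$, $M=N/r^2$, $k=gu/r$, $l=gv/r$. Since $gu=rk$ and $gv=rl$, the
summands agree. The bound on $Q(r^2)$ comes from the term $M=1$.
\end{proof}

The second lemma is the only place where \eqref{eq:hyp} is used. It concerns
the functions
\[
 P_g(x):=\sum_{u}f(gu)e^{-ux}\qquad(x>0),
\]
which depend only on $g$ modulo $n$. The hypothesis says that each $P_g$ has
integral zero, and this keeps its sums over arithmetic progressions bounded.

\begin{lemma}\label{lem:bound}
If \eqref{eq:hyp} holds, there is a constant $C$ such that
\[
 \Bigl|\sum_{k\equiv c\ (\mathrm{mod}\ q)}P_g(kx)\Bigr|\le Ce^{-x}
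\]
for all $x>0$, all $g$ and all integers $1\le c\le q$.
\end{lemma}

\begin{proof}
For $x\ge1$ we have $|P_g(kx)|\le m/(e^{kx}-1)\le2me^{-kx}$, so the left side is
at most $4me^{-x}$. It therefore suffices to bound the left side by a constant.

We have $P_g=\sum_ip_{ga_i/n}$, where, by the geometric series,
\[
 p_\alpha(x):=\sum_u\sin(2\pi u\alpha)e^{-ux}
 =\frac{\sin2\pi\alpha}{2(\cosh x-\cos2\pi\alpha)} .
\]
For $\alpha\in\Z$ this is the zero function. For $\alpha\notin\Z$ it is
continuous and monotone on $[0,\infty)$, tends to $0$ at infinity, and has the
antiderivative $\arctan\bigl(\cot(\pi\alpha)\tanh(x/2)\bigr)$. In both cases
\[
 \int_0^\infty p_\alpha(x)\,dx=-\pi B_1(\alpha).
\]
By monotonicity, the two numbers
\[
 \sum_{j\ge0}p_\alpha\bigl((c+jq)x\bigr)\qquad\text{and}\qquad
 \frac1{qx}\int_0^\infty p_\alpha(y)\,dy
\]
both lie between $\sum_{j\ge1}p_\alpha(jqx)$ and $\sum_{j\ge0}p_\alpha(jqx)$.
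So they differ by at most $|p_\alpha(0)|$. Now add over $\alpha=ga_i/n$ for
$i=1,\ldots,m$. The integrals cancel by \eqref{eq:hyp}, and we are left with the
bound $\sum_i|p_{ga_i/n}(0)|$. This depends only on $g$ modulo $n$, so it takes
only finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $x,y>0$ consider the absolutely convergent series
\[
 F(x,y):=\sum_{g,h,u,v}f(gu)f(gv)\,e^{-hux-gvy}.
\]
Sum over $u$ and $v$, and sort $g$ by its residue $c$ modulo $n$.
Lemma~\ref{lem:bound}, with $q=1$ and with $q=n$, gives
\begin{equation}\label{eq:F}
 F(x,y)=\sum_{c=1}^n\Bigl(\sum_hP_c(hx)\Bigr)
 \Bigl(\sum_{g\equiv c\ (\mathrm{mod}\ n)}P_c(gy)\Bigr)\le nC^2e^{-x-y}.
\end{equation}

We integrate this along a hyperbola, so that the weight of each term comes to
depend only on the product $ghuv$. For $\tau>0$ let
\[
 K(\tau):=\int_0^\infty e^{-\tau(s+1/s)}\,\frac{ds}{s}>0 .
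\]
Rescaling $s$ shows that $\int_0^\infty e^{-as-b/s}\,ds/s=K(\sqrt{ab})$ for
$a,b>0$. Put $(x,y)=(\tau s,\tau/s)$ in \eqref{eq:F} and integrate against
$ds/s$. The result is
\[
 \sum_NQ(N)\,K(\tau\sqrt N)\le nC^2K(\tau)\qquad(\tau>0).
\]
Termwise integration is allowed because $\sum_Nm^2N^3K(\tau\sqrt N)$ converges.
Indeed, $s+1/s\ge2$ gives $K(\sigma)\le K(1)e^{2-2\sigma}$ for $\sigma\ge1$.

By Lemma~\ref{lem:squares} we may discard the terms where $N$ is not a square,
and we obtain
\[
 \sum_rf(r)^2K(r\tau)\le nC^2K(\tau).
\]
Finally integrate over $\tau>0$. All terms are nonnegative, and
\[
 \int_0^\infty K(r\tau)\,d\tau=\frac1r\int_0^\infty\frac{ds}{1+s^2}
 =\frac{\pi}{2r}.
\]
Hence $\sum_rf(r)^2/r\le nC^2$.
\end{proof}

\begin{remark}
The nonvanishing theorem quoted in \cite{BH} is now a consequence. Let $\chi$
be an odd primitive character modulo $n$. Then
$\sum_{a=1}^n\chi(a)B_1(ta/n)=\bar\chi(t)B_{1,\chi}$ for all $t\in\Z$. Suppose
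that $B_{1,\chi}=0$, and list each unit $a$ modulo $n$ with multiplicity
$\mathrm{Tr}_{\Q(\chi)/\Q}(1+\chi(a))$, a nonnegative integer. This list
satisfies \eqref{eq:hyp} and contains $1$ but not $-1$, which contradicts
Proposition~\ref{prop:bernoulli}. So any proof of the proposition, even for
$a_i$ prime to $n$, also proves $B_{1,\chi}\ne0$.
\end{remark}

\section{The proof}\label{sec:proof}

Theorems~\ref{thm:main} and~\ref{thm:sing} both rest on the following form of
Proposition~\ref{prop:bernoulli}.

\begin{proposition}\label{prop:pairs}
Let $a_1,\ldots,a_{2d}$ be integers prime to $n\ge1$, and suppose that
$k(t):=\sum_i\{ta_i/n\}\ge d$ for all integers $t\not\equiv0\pmod n$. Then the
$a_i$ can be grouped into $d$ pairs, each with sum divisible by $n$.
\end{proposition}

\begin{proof}
For $n\le2$ any grouping will do, so let $n\ge3$. If $t\not\equiv0\pmod n$,
then no $ta_i/n$ is an integer. Hence $k(t)+k(-t)=2d$, which forces $k(t)=d$,
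and so $\sum_iB_1(ta_i/n)=k(t)-d=0$. For $t\equiv0\pmod n$ every term of this
sum vanishes. Thus Proposition~\ref{prop:bernoulli} applies. It gives the pairs,
since no unit modulo $n\ge3$ equals its own negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2). Take $z$, $n$ and $a_i$ from
Proposition~\ref{prop:weights}. For $t\not\equiv0\pmod n$ the lattice vector
\[
 tz-\sum_{i=1}^{2d}\Bigl\lfloor\frac{ta_i}{n}\Bigr\rfloor w_i
 =\sum_{i=1}^{2d}\Bigl\{\frac{ta_i}{n}\Bigr\}w_i
\]
is a combination of the $w_i$ with positive coefficients. Its last coordinate
$k(t)$ is therefore a positive integer, and $k(t)\Delta$ has an interior lattice
point. By (1) we get $k(t)\ge d$. By Proposition~\ref{prop:pairs} we can
renumber $v_1,\ldots,v_{2d-1}$ so that $n$ divides $a_{2j-1}+a_{2j}$ for
$j=1,\ldots,d$. Put
\[
 u_j:=w_{2j}-w_{2j-1},\qquad
 z':=z-\sum_{j=1}^d\frac{a_{2j-1}+a_{2j}}{n}\,w_{2j-1}.
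\]
Since $w_1,\ldots,w_{2d-1},z$ is a basis of $\Z^{2d}$, so is
\[
 w_1,w_3,\ldots,w_{2d-1},\ u_1,\ldots,u_{d-1},\ z'.
\]
Equation \eqref{eq:z} becomes $nz'=\sum_{j=1}^da_{2j}u_j$. As $a_{2d}=1$, this
means $u_d=nz'-\sum_{j<d}a_{2j}u_j$. In the new basis we thus have
\begin{gather*}
 w_{2j-1}=(e_j,0)\quad(j\le d),\qquad w_{2j}=(e_j,e_j)\quad(j<d),\\
 w_{2d}=\bigl(e_d,(-a_2,-a_4,\ldots,-a_{2d-2},n)\bigr).
\end{gather*}
So $\Delta$ is isomorphic to the Cayley polytope
$\Delta(-a_2,-a_4,\ldots,-a_{2d-2},n)$ of Example~\ref{ex:normal}.

(2)$\Rightarrow$(1). Choose a basis of $\Z^{2d}$ and a numbering of the vertices
in which $w_{2j-1}$ and $w_{2j}$ are the endpoints of $e_j\times\Delta_j$. An
interior lattice point of $k\Delta$ gives a lattice vector $\sum_i\lambda_iw_i$
with all $\lambda_i>0$ and $\sum_i\lambda_i=k$. Its first $d$ coordinates
$\lambda_{2j-1}+\lambda_{2j}$ are positive integers with sum $k$. Hence
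$k\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:pairs}. If (2)
holds, then for $t=1,\ldots,n-1$ each of the $d$ pairs contributes exactly $1$
to $\sum_i\{ta_i/n\}$, and (1) follows.
\end{proof}

\end{document}
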